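\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\x}{\mathbf{x}}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[Strong Macdonald theorems]
{Strong Macdonald theorems for the Koornwinder weight and for
truncated twisted current algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a strong Macdonald theorem for the five-parameter Koornwinder
weight: we give a presentation of the cohomology of a current Lie
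superalgebra whose Euler characteristic is the constant term of this
weight. Gustafson's identity follows. The proof adapts the translation
argument of Calinescu, Lepowsky and Milas for principal subspaces. We
also compute the cohomology ring of a twisted current algebra truncated
at a degree not divisible by the order of the twist. These results
answer two questions of Slofstra.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we extend the strong Macdonald theorem in two directions.
Both are listed as open problems in the introduction of W.~Slofstra's
paper \cite{S}, and we know of no earlier solution of either.

We begin by recalling the theorem. For a simple Lie algebra $\g$, the
cohomology rings of $\g[z]/z^N$ and of the superalgebra $\g[z,s]$, with
$s$ odd, are free supercommutative on explicit generators. This was
conjectured by Hanlon \cite{Ha} and Feigin, and proved by Fishel,
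Grojnowski and Teleman \cite{FGT}. Taking Euler characteristics gives
Macdonald's constant term identity, with $t=q^N$ in the first case and
with independent $q,t$ in the second. Slofstra treated parahoric
subalgebras of twisted loop algebras, with $N$ divisible by the order
of the twist. He asked what happens for the other values of $N$. He
also asked for a Lie algebra analogue of the constant term identity for
Koornwinder's weight \cite{Koo}
\[
\mathcal{W}=\prod_{1\le i<j\le n}
\frac{(y_i^{\pm1}y_j^{\pm1};q)}{(t\,y_i^{\pm1}y_j^{\pm1};q)}
\prod_{i=1}^n\frac{(y_i^{\pm2};q)}{\prod_{r=1}^4(t_r\,y_i^{\pm1};q)}.
\]
Here $(a;q)=\prod_{m\ge0}(1-aq^m)$, and we multiply over all choices of
signs.

Let $E=\C^{2n}$, let $V=\bigwedge^2E\oplus E^{\oplus4}$, and let
$\mathfrak{s}=\mathfrak{sp}(E)\oplus V$ be the Lie superalgebra with
odd part $V$ and $[V,V]=0$. We obtain:

\begin{itemize}
\item[(a)] A presentation of $H^*(\mathfrak{s}[z],\mathfrak{sp}(E))$.
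This ring consists of the invariant functions on $V[z]$, and it is an
explicit complete intersection (Theorem \ref{main}).
\item[(b)] Exact sequences and a $q$-difference equation for this ring,
and Gustafson's formula \cite{G} for the constant term of $\mathcal{W}$
(Theorem \ref{qdiff} and Corollary \ref{gustafson}). Each factor in the
formula counts a generator or a relation.
\item[(c)] A cohomology vanishing theorem for small modules over any
simple Lie algebra (Corollary \ref{harmonic}).
\item[(d)] The cohomology rings of all the truncated twisted current
algebras left open in \cite{S} (Theorem \ref{truncated}). They are free
in the classical types, but not in types $E_6^{(2)}$ and $D_4^{(3)}$.
\end{itemize}

Result (a) is the analogue of the theorem for $\g[z,s]$. It keeps all
five parameters independent, and it does not involve a
finite-dimensional truncation.

The idea behind (a) and (b) is that of C.~Calinescu, J.~Lepowsky and
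A.~Milas \cite{CLM}. They prove presentations of principal subspaces
with no prior knowledge of a basis or a character. A counterexample is
chosen with least charge and then least weight, and a translation
automorphism of the loop algebra produces a smaller one. We apply this
argument to a Koszul complex which records generators, relations and
higher cohomology at the same time. Our translation comes from the
minuscule coweight of $\mathfrak{sp}(E)$. Results (c) and (d) rest on
the Laplacian method of \cite{T}, \cite{FGT} and \cite{S}. There a
translation has a smaller role: it supplies a substitute for the
principal nilpotent element, which is usually absent from the relevant
graded component.

Several other ingredients have precedents. S.~Kato \cite{Ka} used
$\bigwedge^2E$ and copies of $E$ to realize affine Hecke algebras with
unequal parameters. The invariants of the finite-dimensional module $V$
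occur in \cite{CK}. In physics, complexes like ours describe boundary
operators \cite{CDG}, and Gustafson's integrals arise as their indices
\cite{OS}. Invariant functions on arc spaces, without the higher
cohomology, are studied in \cite{LSS}. The $q$-difference equation in
(b) is known as an identity of series; it is a degeneration of one used
by E.~Rains \cite{R}. Invariant theory related to (d) appears in
\cite{P}. For recent work on currents in two variables, see \cite{Kh}.

\section{Preliminaries}

We work over $\C$. If $W$ is graded with finite-dimensional components,
$W^\vee$ is its restricted dual and $\C[W]=\mathrm{Sym}\,W^\vee$. A
linear function that reads off a coefficient of $z^m$ has {\it weight}
$m$. Relative cohomology is computed with restricted cochains,
\[
C(\mathfrak{a},\mathfrak{r};M)=
\bigl({\textstyle\bigwedge}(\mathfrak{a}/\mathfrak{r})^\vee\otimes
M\bigr)^{\mathfrak{r}}.
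\]
We use two standard facts about a connected linear algebraic group $A$.
\begin{itemize}
\item[(F1)] If $\mathfrak{a}$ is the Lie algebra of $A$ and
$\mathfrak{r}$ that of a Levi subgroup, then
$H^*(A,M)=H^*(\mathfrak{a},\mathfrak{r};M)$, naturally, for every
rational module $M$ \cite{Ho}.
\item[(F2)] Let $Q\subset A$ be a closed subgroup, $M$ a rational
$Q$-module and $\mathcal{M}$ the associated sheaf on $A/Q$. If
$\mathcal{M}$ has no higher cohomology, then restriction is an
isomorphism $H^*(A,\Gamma(\mathcal{M}))\simeq H^*(Q,M)$
\cite[I.4.5, I.5.12]{J}.
\end{itemize}

Let $\mathbf{y}$ be a family of homogeneous elements of a commutative
ring, and $T$ a complex of modules over that ring. The Koszul complex
$\Kos(\mathbf{y};T)$ is obtained by adjoining, for each
$y\in\mathbf{y}$, an exterior generator of cohomological degree $-1$
with differential $y$ and with the other gradings of $y$. This
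construction preserves quasi-isomorphisms.

Until the end of Section 5, $(E,\omega)$ is a symplectic space of
dimension $2n$, $G=Sp(E)$ and $\g=\mathfrak{sp}(E)$. We identify
$\bigwedge^2E$ with
\[
\p=\{X\in\mathrm{End}\,E \mid \omega(Xv,v')=\omega(v,Xv')\},
\]
and write points of $V$ as $(X,v_1,\dots,v_4)$. Note that
$\omega(v,X^iv)=0$ for all $v$ and $i$. Set
\[
S=\C[V[z]],\qquad C=C(\g[z],\g;S),\qquad B=S^{\g[z]}=H^0(C).
\]
Then $C$ is the relative cochain complex of $(\mathfrak{s}[z],\g)$. We
grade it cohomologically by exterior degree. It is also graded by
weight and by {\it charge} $(c_0,\dots,c_4)$, the multidegree in
$(X,v_1,\dots,v_4)$. We record these by the monomial
$q^{\mathrm{wt}}t^{c_0}t_1^{c_1}\cdots t_4^{c_4}$. The {\it total
charge} is $\sum c_i$, and we put
\[
\delta=c_1+c_2-c_3-c_4.
\]

Let $P(x)=x^n+\sum_{j=1}^np_jx^{n-j}$ be the Pfaffian of the form
$\omega(\cdot,(x-X)\cdot)$ divided by that of $\omega$, so that
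$P(x)^2=\det(x-X)$. For $r<s$ define
\[
M_{rs}(x)=\omega\Bigl(v_r,\frac{P(x)-P(X)}{x-X}\,v_s\Bigr)
=\sum_{j=1}^n\mu^{rs}_jx^{n-j}.
\]

\begin{lemma}\label{plucker}
We have $P(X)=0$,
\begin{equation}\label{resolvent}
M_{rs}(x)/P(x)=\sum_{i\ge0}\omega(v_r,X^iv_s)\,x^{-i-1},
\end{equation}
and
\begin{equation}\label{rel}
M_{12}M_{34}-M_{13}M_{24}+M_{14}M_{23}\equiv0 \pmod P.
\end{equation}
\end{lemma}

\begin{proof}
By density we may assume that $P$ has distinct roots $x_i$. The
generalized eigenspaces of $X$ are then mutually orthogonal symplectic
planes, and a self-adjoint operator on such a plane is scalar. This
gives $P(X)=0$ and hence (\ref{resolvent}). If $v_r^i$ is the component
of $v_r$ in the $i$th plane, then
$M_{rs}(x_i)=P'(x_i)\,\omega(v^i_r,v^i_s)$. So (\ref{rel}) is the
Pl\"ucker relation in each plane.
\end{proof}

Regard the $p_j$ and $\mu_j^{rs}$ as indeterminates, and let
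$\sum_{j=1}^n\rho_jx^{n-j}$ be the remainder of the left side of
(\ref{rel}) on division by $P$. Let $R$ be the polynomial ring on
\[
\x=\{p_{j,m},\ \mu^{rs}_{j,m}\mid 1\le j\le n,\ 1\le r<s\le4,\ m\ge0\}.
\]
Substituting $p_j=\sum_m p_{j,m}z^m$ and
$\mu^{rs}_j=\sum_m\mu^{rs}_{j,m}z^m$ gives
$\rho_j=\sum_m\rho_{j,m}z^m$, with $\rho_{j,m}\in R$. Evaluating $P$
and $M_{rs}$ on $V[z]$ defines a ring map
\[
\varphi:R\longrightarrow B
\]
which kills the $\rho_{j,m}$. The elements $p_{j,m}$, $\mu^{rs}_{j,m}$
and $\rho_{j,m}$ have the respective gradings
\begin{equation}\label{gradings}
q^mt^j,\qquad q^mt^{j-1}t_rt_s,\qquad q^mt^{n+j-2}t_1t_2t_3t_4.
\end{equation}
Put $\mathcal{K}=\Kos(\{\rho_{j,m}\};R)$. Extending $\varphi$ by zero
in negative degrees gives a map of complexes of $R$-modules
$\varphi:\mathcal{K}\to C$.

Let $\Delta$ be the determinant of multiplication by $M_{12}$ on
$\mathcal{A}=\C[x]/(P)$. We view it as an element of $R$ by evaluating
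at $z=0$.

\begin{lemma}\label{local}
The map $\mathcal{K}[\Delta^{-1}]\to C[\Delta^{-1}]$ is a
quasi-isomorphism.
\end{lemma}

\begin{proof}
Let $R'\subset R$ be generated by the elements of $\x$ other than the
$\mu^{34}_{j,m}$. The $\rho_{j,m}$ are affine functions of the
$\mu^{34}_{j,m}$ with coefficients in $R'$. The linear part is block
triangular in $m$, and its diagonal blocks have determinant $\Delta$.
So $R[\Delta^{-1}]$ is a polynomial ring in the $\rho_{j,m}$ over
$R'[\Delta^{-1}]$, and
$H^*(\mathcal{K}[\Delta^{-1}])=R'[\Delta^{-1}]$.

Let $Z$ be the variety of tuples
$(P,M_{12},M_{13},M_{14},M_{23},M_{24})$ with $\Delta\ne0$, and let
$V_\Delta$ be its inverse image in $V$. For $a\in\mathcal{A}$ let
$\ell(a)$ be the coefficient of $x^{-1}$ in the expansion of $a/P$ at
infinity. The pairing $\ell(ab)$ is nondegenerate, and
$\omega(v_r,a(X)v_s)=\ell(aM_{rs})$ by (\ref{resolvent}). The map
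$\mathcal{A}^2\to E$ given by $(a,b)\mapsto a(X)v_1+b(X)v_2$ therefore
pulls $\omega$ back to the form $\ell((ab'-a'b)M_{12})$. On $V_\Delta$
this form is nondegenerate, so the map is an isomorphism. Under it $X$
is multiplication by $x$, and
\[
v_1=(1,0),\quad v_2=(0,1),\quad
v_s=M_{12}^{-1}(-M_{2s},M_{1s})\quad(s=3,4).
\]
Conversely, these formulas make sense at every point of $Z$. Thus a
point of $V_\Delta$ is a point of $Z$ together with a symplectic
isomorphism $\mathcal{A}^2\to E$. The vectors $(x^i,0)$, $0\le i<n$,
and their dual basis in $0\oplus\mathcal{A}$ form a symplectic basis
depending regularly on the point of $Z$. Hence
$V_\Delta\simeq G\times Z$ as $G$-varieties over $Z$.

Now take points with values in $\C[z]/z^m$, and put $G_m=G(\C[z]/z^m)$.
We have $H^*(G_m,\C[G_m])=\C$. Applying (F1) and passing to the direct
limit over $m$ gives $H^*(C[\Delta^{-1}])=R'[\Delta^{-1}]$.
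\end{proof}

\section{Lattices and morphisms}

Fix a basis $e_i,f_i$ of $E$ with $\omega(e_i,f_j)=\delta_{ij}$, such
that the $e_i$ and the $f_i$ span Lagrangian subspaces $L$ and $L'$.
Let $\mathfrak{l}\subset\g$ be the stabilizer of both $L$ and $L'$, and
set
\begin{align*}
\mathfrak{q}&=\{y\in\g[z]\mid y(0)L\subset L\},\\
W_{rs}&=\{(X,v_1,\dots,v_4)\in V[z]\mid X(0)L\subset L,\ \
v_r(0),v_s(0)\in L\},\\
C_{rs}&=C(\mathfrak{q},\mathfrak{l};\C[W_{rs}]),\qquad
\x_{rs}=\{\mu^{rs}_{1,0},\dots,\mu^{rs}_{n,0}\}.
\end{align*}
The elements of $\x_{rs}$ vanish on $W_{rs}$.

\begin{lemma}\label{collapse}
Let $Y\subset\p\times E^2$ be the subscheme
$\mu_1^{12}=\dots=\mu^{12}_n=0$. Let $\widetilde Y$ be the variety of
tuples $(F,X,v_1,v_2)$ in which $F$ is an $X$-stable Lagrangian
subspace containing $v_1$ and $v_2$. Then $Y$ has codimension $n$, and
the projection $\pi:\widetilde Y\to Y$ satisfies
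$R\pi_*\mathcal{O}_{\widetilde Y}=\mathcal{O}_Y$.
\end{lemma}

\begin{proof}
The variety $\widetilde Y$ is a vector bundle over the Lagrangian
Grassmannian. Its dimension is
$\binom{n+1}2+\dim\p-\binom n2+2n=\dim\p+3n$.

At a point of $Y$ the space $\C[X]v_1+\C[X]v_2$ is isotropic, by
(\ref{resolvent}). An $X$-stable isotropic subspace $F$ which is not
Lagrangian can be enlarged by an eigenvector of $X$ on $F^\perp/F$.
Hence the projective map $\pi$ is surjective. It follows that $Y$ is an
irreducible complete intersection of codimension $n$.

Let $Y^\circ\subset Y$ be the open set on which $\C[X]v_r$ has
dimension $n$ for $r=1$ or for $r=2$. There the equations are
independent linear conditions on the other vector, so $Y^\circ$ is
smooth. The formula $F=\C[X]v_r$ inverts $\pi$ over $Y^\circ$.

For fixed $F$, the restriction $X|_F$ runs over all of
$\mathrm{End}\,F$. The complement of $\pi^{-1}(Y^\circ)$ is defined by
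the two polynomials $\det(v_r,Xv_r,\dots,X^{n-1}v_r)$, $r=1,2$, on
$\mathrm{End}\,F\times F^2$. A common factor would involve $X$ alone,
and would define a hypersurface of matrices having no cyclic vector.
Such matrices have codimension at least $2$, so there is no common
factor. Thus the complement has codimension at least $2$ in
$\widetilde Y$, and so does its image in $Y$.

By Serre's criterion $Y$ is normal, so
$\pi_*\mathcal{O}_{\widetilde Y}=\mathcal{O}_Y$. By adjunction the
canonical bundle of $Y^\circ$ is trivial, and hence so is that of
$\widetilde Y$. The higher direct images of the canonical bundle under
a resolution of singularities vanish \cite{GR}.
\end{proof}

\begin{lemma}\label{restriction}
Restriction of cochains gives a quasi-isomorphism of complexes of
graded $R$-modules $\Kos(\x_{rs};C)\to C_{rs}$.
\end{lemma}

\begin{proof}
By Lemma \ref{collapse}, $\x_{rs}$ is a regular sequence in $S$. So
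$\Kos(\x_{rs};C)$ maps quasi-isomorphically onto
$C(\g[z],\g;S/(\x_{rs}))$.

Let $Q_m\subset G_m$ consist of the elements whose value at $z=0$
preserves $L$. The total space $G_m\times^{Q_m}(W_{rs}/z^mV[z])$ is the
product of $\widetilde Y$ and an affine space. By Lemma \ref{collapse}
its structure sheaf has no higher cohomology, and its ring of functions
is $\C[V[z]/z^m]/(\x_{rs})$. Apply (F2) and (F1), and take the direct
limit over $m$.
\end{proof}

Define a $\C[z,z^{-1}]$-linear automorphism $\gamma$ of $E[z,z^{-1}]$
by $\gamma f_i=e_i$ and $\gamma e_i=-zf_i$. Then
$\omega(\gamma v,\gamma v')=z\,\omega(v,v')$. Up to a Weyl group
element, conjugation by $\gamma$ is the translation by the minuscule
coweight. Set
\[
\tau(X,v_1,v_2,v_3,v_4)=(\gamma X\gamma^{-1},\ \gamma v_1,\ \gamma v_2,\
z^{-1}\gamma v_3,\ z^{-1}\gamma v_4).
\]

\begin{lemma}\label{translation}
Pullback by $\tau$ and by conjugation with $\gamma$ is an isomorphism
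of differential algebras $\tau^*:C_{12}\to C_{34}$. It preserves
charge, and for homogeneous $a$,
\begin{equation}\label{shift}
\mathrm{wt}\ \tau^*a=\mathrm{wt}\ a-\delta(a)/2.
\end{equation}
It carries the family $\x\setminus\x_{12}$ bijectively to the family
$\x\setminus\x_{34}$.
\end{lemma}

\begin{proof}
Consider the lattices $\Lambda_0=E[z]$ and
$\Lambda_1=L[z]\oplus zL'[z]$. We have $\gamma\Lambda_0=\Lambda_1$ and
$\gamma\Lambda_1=z\Lambda_0$. The conditions on $y\in\mathfrak{q}$ and
on $X$ say that they preserve both lattices, and $v_r(0)\in L$ says
that $v_r\in\Lambda_1$. So $\gamma$ normalizes $\mathfrak{q}$, and
$\tau$ maps $W_{34}$ isomorphically onto $W_{12}$, compatibly with the
actions. Clearly $\gamma$ also normalizes $\mathfrak{l}$.

Give $e_iz^m$ the degree $m+\frac14$ and $f_iz^m$ the degree
$m-\frac14$. Then $\gamma$ is homogeneous of degree $\frac12$, so
(\ref{shift}) holds for the resulting modified weight. The modified
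weight differs from the weight by the eigenvalue of an element of
$\mathfrak{l}$. The two therefore agree on relative cochains.

Finally, $\tau$ multiplies $M_{12}$ by $z$ and $M_{34}$ by $z^{-1}$,
and it fixes $P$ and the other $M_{rs}$. Thus
$\tau^*\mu^{12}_{j,m+1}=\mu^{12}_{j,m}$ and
$\tau^*\mu^{34}_{j,m}=\mu^{34}_{j,m+1}$ for $m\ge0$, and the other
elements of $\x$ are fixed.
\end{proof}

\begin{corollary}\label{balanced}
The cohomology of $\Kos(\x;C)$ vanishes in every charge with
$\delta\ne0$.
\end{corollary}

\begin{proof}
Lemmas \ref{restriction} and \ref{translation} give quasi-isomorphisms
\[
\Kos(\x;C)\to\Kos(\x\setminus\x_{12};C_{12})
\xrightarrow{\ \tau^*\ }\Kos(\x\setminus\x_{34};C_{34})
\leftarrow\Kos(\x;C).
\]
So the cohomology in a given charge has an automorphism which lowers
weight by $\delta/2$. Weights are nonnegative. If $\delta\neq0$, then
applying this automorphism or its inverse to a nonzero class of least
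weight gives a contradiction.
\end{proof}

\section{Presentation of the cohomology}

\begin{theorem}\label{main}
For every $n\ge1$ we have $H^i(\g[z],\g;S)=0$ for $i>0$, and $\varphi$
induces an isomorphism
\[
R/(\rho_{j,m}\mid 1\le j\le n,\ m\ge0)\ \simeq\ B=H^*(\mathfrak{s}[z],\g).
\]
Moreover, the Koszul complex $\mathcal{K}$ is a resolution of $B$.
\end{theorem}

\begin{proof}
The complex $\mathcal{K}$ lies in nonpositive degrees and $C$ lies in
nonnegative degrees. So it suffices to prove that the cone $T$ of
$\varphi:\mathcal{K}\to C$ is acyclic. Let $u=\mu^{12}_{n,0}$, so that
$\delta(u)=2$, and set
\[
H'=H^*(\Kos(\x\setminus\{u\};T)),\qquad H''=H^*(\Kos(\x;T)).
\]
Subscripts will indicate the value of $\delta$.

The cohomology of $\Kos(\x;\mathcal{K})$ is the exterior algebra on the
Koszul generators of $\mathcal{K}$. These have $\delta=0$, by
(\ref{gradings}). Together with Corollary \ref{balanced}, this shows
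that $H''_\delta=0$ for $\delta\ne0$. The long exact sequence for
multiplication by $u$ now shows that
\begin{equation}\label{bijective}
u:H'_{\delta-2}\longrightarrow H'_\delta
\quad\mbox{is bijective for }\delta\ne0.
\end{equation}

We claim that $u$ is injective on $H'$. Suppose that $H'$ contains a
nonzero homogeneous class with $\delta<0$, and choose one of least
total charge. By (\ref{bijective}) it is $u$ times another such class,
which has smaller total charge. This is impossible. So $H'_\delta=0$
for $\delta<0$, and the claim follows from (\ref{bijective}).

The elements of $\x\setminus\{u\}$ act as zero on $H'$. Modulo these
elements we have $P=x^n$ and $M_{12}=u$, so $\Delta$ acts as $u^n$. But
$H'[\Delta^{-1}]=0$ by Lemma \ref{local}. Since $u$ is injective, we
conclude that $H'=0$.

Finally, suppose that $H^*(T)\ne0$, and let $c$ be the least total
charge in which it is nonzero. Filter the part of
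$\Kos(\x\setminus\{u\};T)$ of total charge $c$ by the number of
adjoined exterior generators. Every element of $\x$ has positive total
charge. So the filtration is finite, and all its quotients but one are
sums of components of $T$ of smaller total charge, which are acyclic.
The remaining quotient is the component of $T$ of total charge $c$.
Hence $H'\ne0$, a contradiction.
\end{proof}

\section{$q$-difference equations}

Let $\chi(t_1,t_2,t_3,t_4)$ be the graded dimension of $B$, with $q$
and $t$ suppressed from the notation. Put $B_{rs}=H^0(C_{rs})$.

\begin{theorem}\label{qdiff}
The complex $C_{rs}$ has no higher cohomology, and the Koszul sequence
\[
0\to B\otimes{\textstyle\bigwedge^n}\C^n\to\cdots\to B\otimes\C^n
\xrightarrow{\ \x_{rs}\ }B\to B_{rs}\to0
\]
is exact. We have
\begin{multline*}
\chi(t_1,t_2,t_3,t_4)\prod_{j=1}^n(1-t^{j-1}t_1t_2)\\
=\chi(q^{1/2}t_1,q^{1/2}t_2,q^{-1/2}t_3,q^{-1/2}t_4)
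\prod_{j=1}^n(1-q^{-1}t^{j-1}t_3t_4).
\end{multline*}
\end{theorem}

\begin{proof}
By Theorem \ref{main} and Lemma \ref{restriction}, $\Kos(\x_{rs};B)$ is
quasi-isomorphic to $C_{rs}$. The first complex lies in nonpositive
degrees and the second in nonnegative degrees, which proves the first
two assertions. The equation expresses the isomorphism
$\tau^*:B_{12}\to B_{34}$.
\end{proof}

\begin{corollary}[Gustafson \cite{G}]\label{gustafson}
If $\mathrm{CT}$ denotes the constant term in $y_1,\dots,y_n$, then
\[
\frac{(q;q)^n}{(t;q)^n}\,\frac{\mathrm{CT}\,\mathcal{W}}{2^nn!}=\chi=
\prod_{j=1}^n\frac{(t^{n+j-2}t_1t_2t_3t_4;q)}
{(t^j;q)\prod_{r<s}(t^{j-1}t_rt_s;q)}.
\]
\end{corollary}

\begin{proof}
By the Weyl integration formula, the left side is the Euler
characteristic of $C$. By (\ref{gradings}), the right side is that of
$\mathcal{K}$.
\end{proof}

\section{Harmonic cochains}

We now change notation. Let $\g$ be any simple Lie algebra, with
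Killing form $\kappa$ and a diagram automorphism $\sigma$ of order
$k\ge1$. Fix a primitive $k$th root of unity $\zeta$, and let $\g_j$ be
the $\zeta^j$-eigenspace of $\sigma$. The algebra $\g_0$ is simple. Set
\[
\LL=\bigoplus_{j\in\mathbb{Z}}\g_jz^j,\qquad \uu=\LL_{>0},\qquad
\bar\uu=\LL_{<0}.
\]
Write $(x,y)$ for the constant term of $\kappa(x,y)$, and put
$\beta(x,y)=(z\partial_zx,y)$. We identify $y\in\bar\uu$ with
$\beta(\cdot,y)\in\uu^\vee$.

Let $M$ be $\g$ with its grading or, if $k=1$, any finite-dimensional
$\g$-module. Its {\it index} $\theta$ is defined by
$\tr_M(xy)=\theta\kappa(x,y)$. Put $\MM=\bigoplus M_jz^j$, fix $N\ge0$,
and set
\[
W=\MM_{\ge N},\qquad S=\C[W],\qquad
C=C(\LL_{\ge0},\g_0;S)=({\textstyle\bigwedge}\bar\uu\otimes S)^{\g_0}.
\]

Let $x\in\LL_i$ and $y\in\LL_{-i}$, with $i>0$. The element
$[x,y]\in\g_0$ has trace zero on each $\MM_j$. So the function
$j\mapsto\tr(xy|\MM_j)$ has period $i$, as well as period $k$. Summing
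over any $i$ consecutive values of $j$ therefore gives
\begin{equation}\label{trace}
\sum_j\tr(xy|\MM_j)=\theta\beta(x,y)/k.
\end{equation}
The same holds for the dual module $\MM^\vee$.

A $\sigma$-stable compact form gives a conjugate-linear anti-involution
$*$ of $\LL$ with $\LL_j^*=\LL_{-j}$. It also gives an inner product on
$\MM^\vee$ for which the graded components are orthogonal and $x^*$ is
adjoint to $x$. Choose a homogeneous basis $E_a$ of $\uu$ such that,
with $F_a=E_a^*$, we have $\beta(E_a,F_b)=\delta_{ab}$. Declare the
$F_a$ orthonormal. Let $\varepsilon(y)$ be exterior multiplication by
$y\in\bar\uu$, and let $\iota(x)$ be contraction with $x\in\uu$. Then
$\varepsilon_a=\varepsilon(F_a)$ is adjoint to $\iota_a=\iota(E_a)$. We
give $S$ the usual inner product, for which multiplication is adjoint
to differentiation.

For $x\in\LL_i$ and $y\in\LL_j$, with $j\ne0$, define
\[
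\Gamma(x)y=\begin{cases}
\frac{j}{i+j}[x,y]&\mbox{if } ij>0,\\
[x,y]&\mbox{if } ij\le0 \mbox{ and } |i|<|j|,\\
0&\mbox{otherwise.}
\end{cases}
\]
Directly from the definition, $\Gamma(x)$ preserves $\uu$ and
$\bar\uu$, is skew for $\beta$, and has adjoint $\Gamma(x^*)$ on
$\bar\uu$. Also
\begin{equation}\label{torsion}
\Gamma(x)y-\Gamma(y)x=[x,y]-[x,y]_0\qquad(x,y\in\uu\oplus\bar\uu),
\end{equation}
where the subscript denotes the component in $\g_0$.

Let $\Pi$ be the orthogonal projection of $\MM^\vee$ onto
$\MM^\vee_{\le-N}=W^\vee$. Let $\nabla(x)$ be the derivation of
$\bigwedge\bar\uu\otimes S$ which acts by $\Gamma(x)$ on $\bar\uu$ and
by $\Pi x$ on $W^\vee$. Then $\nabla(x)^*=\nabla(x^*)$. By
(\ref{torsion}), the differential is
$d=\sum_a\varepsilon_a\nabla(E_a)$. Finally, choose a homogeneous
orthonormal basis $w_\nu$ of $\ker\Pi$, the annihilator of $W$, and set
\[
s_{b\nu}=\Pi F_bw_\nu\in W^\vee,\qquad D_\nu=\sum_bs_{b\nu}\,\iota_b.
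\]

The next identity is of the Nakano type used in \cite{T}, \cite{FGT}
and \cite{S}. We prove it because our coefficients are more general.

\begin{lemma}\label{laplacian}
On $C^p$ we have
\[
dd^*+d^*d=\sum_a\nabla(E_a)^*\nabla(E_a)+\sum_\nu D_\nu^*D_\nu
+\frac{(1-\theta)p}{k}.
\]
\end{lemma}

\begin{proof}
Each sum below is finite on any given cochain. We have
$[\nabla(x),\varepsilon(y)]=\varepsilon(\Gamma(x)y)$, and similarly for
$\iota$. Also $\Gamma(x)$ kills $\sum E_a\otimes F_a$. In
$d^*d=\sum\nabla(F_b)\iota_b\varepsilon_a\nabla(E_a)$, move
$\varepsilon_a$ to the left and $\iota_b$ to the right. Using
(\ref{torsion}) and the $\g_0$-invariance of cochains, we get
\begin{align*}
dd^*+d^*d={}&\sum_a\nabla(F_a)\nabla(E_a)
+\sum_{a,b}\varepsilon_a\,\Omega(E_a,F_b)\,\iota_b\\
&+\sum_{a,b}\varepsilon_a\,\iota([[E_a,F_b]_0,E_b])
+\sum_{a,b}\varepsilon(\Gamma(F_b)F_a)\,\iota(\Gamma(E_a)E_b),
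\end{align*}
where $\Omega(x,y)=[\nabla(x),\nabla(y)]-\nabla([x,y])$.

Expand the last two sums in the operators $\varepsilon_c\iota_{c'}$,
where $E_c$ and $E_{c'}$ have the same degree $i$. By the invariance of
$(\cdot,\cdot)$, the respective coefficients are
\[
\tr(\ad E_c\ad F_{c'}|\LL_i)\qquad\mbox{and}\qquad
\sum_{j=1}^{i-1}\tr(\ad E_c\ad F_{c'}|\LL_j).
\]
By (\ref{trace}) for $M=\g$, these two sums add up to $p/k$.

Next consider $\Omega(x,y)=[\Gamma(x),\Gamma(y)]-\Gamma([x,y])$ acting
on $\uu\oplus\bar\uu$. By (\ref{torsion}) and the Jacobi identity, the
cyclic sum of $\Omega(E_a,F_b)F_c$ over its three arguments is zero.
Taking the component in $\bar\uu$ shows that $\Omega(E_a,F_b)F_c$ is
symmetric in $b$ and $c$. So the exterior factor contributes
$\sum\varepsilon_a\varepsilon(\Omega(E_a,F_b)F_c)\iota_c\iota_b=0$.

On $W^\vee$ we have $\Omega(E_a,F_b)=\Pi F_b(1-\Pi)E_a$. This operator
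has trace $\theta\delta_{ab}/k$, by (\ref{trace}). On $S$ it therefore
acts as
\[
\sum_\nu s_{b\nu}s_{a\nu}^*=\sum_\nu s_{a\nu}^*s_{b\nu}
-\theta\delta_{ab}/k,
\]
and it contributes $\sum D_\nu^*D_\nu-\theta p/k$.
\end{proof}

\begin{corollary}\label{harmonic}
If $\theta<1$, then $H^p(C)=0$ for $p>0$. If $\theta=1$, then $H^*(C)$
is isomorphic to the subalgebra $\mathcal{H}\subset C$ of
$\LL_{\ge0}$-equivariant polynomial maps
$\phi:W\to\bigwedge(\LL/\LL_{\ge0})$ such that
\[
\phi(X)\in{\textstyle\bigwedge}\{y\in\LL/\LL_{\ge0}\mid yX\in W\}
\quad\mbox{for all }X.
\]
In particular, if $\theta=1$ and some vector of $M$ has zero stabilizer
in $\g$, then $H^p(\g[z],\g;\C[M[z]])=0$ for $p>0$.
\end{corollary}

\begin{proof}
The complex $C$ is an orthogonal sum of finite-dimensional complexes,
so $H^*(C)=\ker(dd^*+d^*d)$. For $x\in\LL_{\ge0}$, the operator
$\Gamma(x)$ is the natural action on $\bar\uu=\LL/\LL_{\ge0}$. So the
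equations $\nabla(E_a)\phi=0$ express equivariance. At the point $X$,
the operator $D_\nu$ is contraction with the functional
$y\mapsto-w_\nu(yX)$. So the equations $D_\nu\phi=0$ are the displayed
condition. For the last assertion take $k=1$ and $N=0$. If $X(0)$ has
zero stabilizer, then $yX\in W$ forces the polar part of $y$ to vanish,
and such $X$ are dense.
\end{proof}

\begin{remark}
\rm The module $V$ of Section 2 has index $1$. So this corollary gives
a second proof of the vanishing in Theorem \ref{main}, though not of
the presentation.
\end{remark}

\section{Truncated twisted current algebras}

Let $M=\g$, let $k>1$, and let $N>1$ be not divisible by $k$. (For
$N=1$ the truncation is just $\g_0$.) Let $N+\epsilon$ be the least
multiple of $k$ greater than $N$. Choose basic invariants $I_i$ of
$\g$, of degrees $d_i$, with $I_i\circ\sigma=\zeta^{s_i}I_i$. For $k=2$
we take traces of powers in the vector representation (of dimension
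$27$ for $E_6$), together with the Pfaffian in type $D$. Define
integers $b_i$ by the following table.
\[
\begin{array}{l|l|l|l}
\mbox{type}&d_i&s_i&b_i\\ \hline
A_{2r}^{(2)}&2,3,\dots,2r+1&d_i&0\\
A_{2r-1}^{(2)}&2,3,\dots,2r&d_i&0\ (d_i\le r),\ \ 1\ (d_i>r)\\
D_{r+1}^{(2)}&2,4,\dots,2r;\ r+1&0,\dots,0;\ 1&0,1,3,\dots,2r-3;\ r-1\\
E_6^{(2)}&2,5,6,8,9,12&d_i&0,1,1,3,3,5\\
D_4^{(3)}&2,4,4,6&0,1,2,0&0,1,1,2
\end{array}
\]
We call the last two types {\it exceptional}. In these types $\g_N$ is
the $26$-dimensional module of $F_4$ or the $7$-dimensional module of
$G_2$. Put $m=3$ or $m=2$, respectively, and let $c$ be a nonzero
$\g_0$-invariant of degree $m$ on $\g_N$.

\begin{theorem}\label{truncated}
Let $\mathcal{G}$ consist of one symbol of degree $2d_i-1$ and weight
$J$ for each pair $(i,J)$ with
\[
J\equiv s_i \pmod k,\qquad
N(d_i-1)+\epsilon b_i<J<Nd_i+\epsilon b_i.
\]
In the nonexceptional types there is an isomorphism of bigraded rings
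\[
H^*(\LL_{\ge0}/\LL_{\ge N})\simeq H^*(\g_0)\otimes
{\textstyle\bigwedge}(\mathcal{G}).
\]
In the exceptional types,
\[
H^*(\LL_{\ge0}/\LL_{\ge N})\simeq H^*(\g_0)\otimes
{\textstyle\bigwedge}(\mathcal{G}')\otimes\C[c]/(c^2),
\]
where $c$ has degree $2m$ and weight $mN$. Here $\mathcal{G}'$ is
obtained from $\mathcal{G}$ by deleting the symbol of degree $4m-1$ and
weight $2mN$ and, if $N\equiv1\pmod k$, adding a symbol of degree
$2m-1$ and weight $(m-1)N+1$.
\end{theorem}

We first compute $\mathcal{H}$. From now on, points
$X=\sum_{j\ge N}X_jz^j$ of $W$ and elements of $\LL$ may be formal
Laurent series. For $a\in\{0,1-N\}$ set
\[
K_a(X)=\{y\in\LL/\LL_{\ge a}\mid[X,y]\in\LL_{\ge a+N}\}.
\]
The space $K_0(X)$ is the one in Corollary \ref{harmonic}. Under the
identification $\LL/\LL_{\ge1-N}=W^\vee$, the space $K_{1-N}(X)$
contains the differential at $X$ of every invariant function.

For $J\equiv s_i\pmod k$, let $f_{i,J}(X)$ be the coefficient of $z^J$
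in $I_i(X)$, and put
\[
\xi^a_{i,J}(X)=z^{-J}\grad I_i(X)\bmod\LL_{\ge a}.
\]
In the exceptional types, if $a\equiv1-N\pmod k$, also put
$\xi^a_c(X)=z^{a-1}\grad c(X_N)$. Here $\grad c(X_N)$ lies in $\g_{-N}$
and commutes with $X_N$. All these maps are equivariant, with values in
$K_a(X)$. For $a=1-N$ they are the differentials of $f_{i,J}$ and of
$c(X_N)$. Let $\Sigma_a$ consist of the $\xi^a_{i,J}$ with
\[
J>N(d_i-1)+\epsilon b_i-a,
\]
together with $\xi_c^a$ when it is defined.

We next choose a base point. Let $e'\in\g_N$ be a combination, with
nonzero coefficients, of the root vectors for the simple roots moved by
$\sigma$. Let $e''\in\g_0$ be the sum of the remaining simple root
vectors. Set
\[
e=z^Ne'+z^{N+\epsilon}e''\in W.
\]
This is the image of the principal nilpotent $e'+e''$ under a
translation automorphism of $\g[z,z^{-1}]$. Half the sum of the
positive coroots lies in $\g_0$ and acts on $e$ with eigenvalue $1$. So
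every homogeneous invariant of positive degree vanishes at $e$.

\begin{lemma}\label{independent}
The values at $e$ of the members of $\Sigma_a$ are linearly independent.
\end{lemma}

\begin{proof}
By \cite{Ko}, the vectors $u_i=\grad I_i(e'+e'')$ form a basis of the
centralizer of $e'+e''$, and $u_i$ has height $d_i-1$. We claim that
$b_i$ is the least number of $\sigma$-fixed simple roots, counted with
multiplicity, in a root occurring in $u_i$.

In the nonexceptional types the gradients of the traces are
proportional to powers of the matrix $e'+e''$, and the claim is read
off from its longest Jordan chain. In type $A_{2r}$ no step of the
chain belongs to $e''$. In type $A_{2r-1}$ only the middle step does.
In type $D_{r+1}$ all steps except the two middle ones do. The gradient
of the Pfaffian spans $\bigwedge^2\ker(e'+e'')$, so it involves the
roots $\alpha_1+\dots+\alpha_{r-1}+\alpha_j$, $j=r,r+1$.

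In the exceptional types, $u_1$ is proportional to $e'+e''$. The number
of fixed simple roots is constant on the roots of height $3$ or $5$ in
$D_4$, and on those of height $7$, $8$ or $11$ in $E_6$, with the
values in the table. Heights $4$ and $5$ in $E_6$ remain. In Bourbaki's
numbering the fixed simple roots are $\alpha_2$ and $\alpha_4$. The
roots containing $\alpha_2$ once form the $A_5$-module
$\bigwedge^3\C^6$, in heights $1$ to $10$. The principal nilpotent of
$A_5$ is injective on its components of height at most $5$. So $u_i$
must involve a root without $\alpha_2$. In heights $4$ and $5$ such a
root contains $\alpha_4$ exactly once. This proves the claim.

Applying the translation, we obtain
\[
\grad I_i(e)=z^{N(d_i-1)+\epsilon b_i}(\eta_i+O(z)),\qquad\eta_i\ne0.
\]
The $\eta_i$ are linearly independent. Indeed, two of them have the
same height only in type $D$. For $k=2$ these two have different $b_i$,
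and for $k=3$ they equal the corresponding $u_i$.

In the exceptional types, $\grad c(e')$ is independent of the $\eta_i$.
For $D_4$ it is a nonzero vector of height $1$ in $\g_{-N}$, whereas
$\eta_1\in\g_N$. For $E_6$ it has height $2$, so we need only check
that it is nonzero. The nilpotent $e'$ has type $2A_2$, with adjoint
orbit of dimension $48$. Its orbit in $\g_1$ thus has dimension $24$,
so it is regular there. By \cite{KR}, the basic invariants on $\g_1$
have independent differentials at regular points.

Hence the leading terms of the values in question are linearly
independent, which proves the lemma.
\end{proof}

\begin{lemma}\label{span}
Let $p\ge N$. There is a finite subset of $\Sigma_a$ such that, for all
$X$ in a Zariski dense subset of $W$, the span of its values at $X$
contains every element of $K_a(X)$ with a pole of order at most $p$.
\end{lemma}

\begin{proof}
Let $\h$ be the standard Cartan subalgebra, except in type $A_{2r}$,
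where we take a Cartan subalgebra contained in $\g_1$. Then $\sigma$
acts trivially on the root space of each root that it fixes. Put
$\LL^\h=\LL\cap\h((z))$. For general $X\in\LL^\h_{\ge N}$, the series
$\alpha(X)$ has order $N+\epsilon$ if the root $\alpha$ is fixed, and
order $N$ otherwise.

The root spaces of the fixed roots occur in $\LL$ only in degrees
divisible by $k$. It follows that
\[
[\LL_{\ge0},X]+\LL^\h_{\ge N}=W,\qquad
K_a(X)=\LL^\h/\LL^\h_{\ge a}\quad(a=0,\,1-N).
\]
By the first equation, the conjugates of such $X$ under the group of
$\LL_{\ge0}$ are dense in every finite truncation of $W$. By
equivariance it is enough to consider such $X$.

Let $\Phi$ be the number of fixed positive roots. The determinant of
the vectors $\grad I_i(X)\in\h[[z]]$ is a nonzero multiple of
$\prod_{\alpha>0}\alpha(X)$. Its order is
$D=N\sum(d_i-1)+\epsilon\Phi$. Choose $J_i\ge p+D$ with
$J_i\equiv s_i\pmod k$, and let $\Lambda$ be the $\C[[z^k]]$-span of
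the vectors $z^{-J_i}\grad I_i(X)$. By Cramer's rule,
$\Lambda\supset\LL^\h_{\ge-p}$.

Let $\Sigma\subset\Sigma_a$ be obtained by discarding the $\xi^a_{i,J}$
with $J>J_i$. Its values at $X$ lie in $\Lambda/\LL^\h_{\ge a}$. By
Lemma \ref{independent} they are independent for general $X$. So it
remains to show that $|\Sigma|=\dim\Lambda/\LL^\h_{\ge a}$.

Let $\zeta^{h_i}$ be the eigenvalues of $\sigma$ on $\h$, and put
$n_i=N(d_i-1)+\epsilon b_i-s_i$. Write $[j]$ for the least integer
which is at least $a$ and congruent to $j$ modulo $k$. Comparing
determinants gives
\[
k\dim\Lambda/\LL^\h_{\ge a}=\sum_i([h_i]+J_i)-D.
\]
For each $i$, the number of $\xi^a_{i,J}$ in $\Sigma$ is
$([n_i]+J_i-N(d_i-1)-\epsilon b_i)/k$. So the dimension exceeds the
total number of $\xi^a_{i,J}$ in $\Sigma$ by
\begin{equation}\label{defect}
\frac1k\Bigl(\epsilon\bigl(\sum_ib_i-\Phi\bigr)
+\sum_i[h_i]-\sum_i[n_i]\Bigr).
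\end{equation}
The data are as follows, with $h_i$ and $n_i$ taken modulo $k$ and
exponents denoting multiplicities.
\[
\begin{array}{l|c|c|l|l}
\mbox{type}&\sum b_i&\Phi&h_i&n_i\\ \hline
A_{2r}^{(2)}&0&0&1^{2r}&1^{2r}\\
A_{2r-1}^{(2)}&r&r&1^{r-1},0^r&1^{r-1},0^r\\
D_{r+1}^{(2)}&r(r-1)&r(r-1)&1,0^r&1,0^r\\
E_6^{(2)}&13&12&1^2,0^4&1,0^5\\
D_4^{(3)}&4&3&N,-N,0,0&N,N,0,0
\end{array}
\]
Thus (\ref{defect}) equals $1$ if the type is exceptional and
$a\equiv1-N\pmod k$, and equals $0$ otherwise. The first case is
exactly the one in which $\Sigma$ also contains $\xi_c^a$.
\end{proof}

\begin{theorem}\label{free}
The algebra $\mathcal{H}\simeq H^*(\LL_{\ge0},\g_0;\C[\LL_{\ge N}])$ is
free supercommutative. Its odd generators are the members of
$\Sigma_0$. Its even generators are the $f_{i,J}$ with
$J\ge Nd_i+\epsilon b_i$, together with $c=c(X_N)$ in the exceptional
types.
\end{theorem}

\begin{proof}
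By Lemma \ref{independent} there are no relations among these elements.
Let $\phi\in\mathcal{H}$ be homogeneous in $X$. By Lemma \ref{span}, it
is a finite linear combination of exterior monomials in $\Sigma_0$
whose coefficients are rational functions on $W$. The coefficients are
unique, so they are invariant and homogeneous. By Lemma
\ref{independent} they are regular at $e$.

Write a coefficient in lowest terms. Its denominator is a homogeneous
semi-invariant of $\LL_{\ge0}$. It is an invariant, because
$[\g_0,\g_j]=\g_j$ for all $j$. It does not vanish at $e$, so it is
constant. Thus the coefficients lie in $\mathcal{H}^0$.

Now let $f\in\mathcal{H}^0$ be homogeneous of positive degree. The same
argument writes the differential of $f$ as an $\mathcal{H}^0$-linear
combination of the members of $\Sigma_{1-N}$, which are the
differentials of the even generators. By Euler's formula, $f$ lies in
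the ideal of $\mathcal{H}^0$ generated by the even generators.
Induction on the degree completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{truncated}]
Put $\mathfrak{t}=\LL_{\ge0}/\LL_{\ge N}$. Since $\g_0$ is a Levi
factor of $\mathfrak{t}$, we have
$H^*(\mathfrak{t})\simeq H^*(\g_0)\otimes H^*(\mathfrak{t},\g_0)$
\cite{HS}. We compute the second factor by Feigin's argument, as in
\cite{FGT}.

Let $\partial$ be the odd derivation of $C$ which kills $S$ and sends
an element of $\uu^\vee$ to its restriction to $W\subset\uu$. Checking
on generators gives $\partial^2=0$ and $d\partial+\partial d=0$. Give
$W^\vee$ cohomological degree $2$. The $\partial$-cohomology of $C$ is
$C(\mathfrak{t},\g_0;\C)$, since $\partial$ is a Koszul differential.
The $d$-cohomology is $\mathcal{H}$. We have
\[
\partial\xi^0_{i,J}=\beta(X,z^{-J}\grad I_i(X))=Jf_{i,J},\qquad
\partial\xi^0_c=0,
\]
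the last because $N>1$. So $\mathcal{H}$ is stable under $\partial$.
The weight spaces of $C$ are finite-dimensional. Hence the inclusions
of $C(\mathfrak{t},\g_0;\C)$ and of $(\mathcal{H},\partial)$ into
$(C,d+\partial)$ are both quasi-isomorphisms of algebras.

By Theorem \ref{free}, we may set the pairs $\xi^0_{i,J}$, $f_{i,J}$
with $J\ge Nd_i+\epsilon b_i$ equal to zero without changing the
cohomology. In the nonexceptional types this leaves
$\bigwedge(\mathcal{G})$ with zero differential.

In the exceptional types $c$ also remains, and so does $\xi^0_c$ if
$N\equiv1\pmod k$. The image of $f_{i,J}$ in $\C[c]$ is zero unless
$J=Nd_i$ and $m$ divides $d_i$, by degree and weight. In that case it
is a multiple of $c^{d_i/m}$. The exponent $1$ does not occur, and the
exponent $2$ occurs for exactly one pair $(i,J)$. This pair belongs to
$\mathcal{G}$, since $b_i=1$ and $\epsilon<N$.

We check that its coefficient is nonzero. It is enough to find a vector
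in $\g_N$ at which the quadratic invariant of $\g$ vanishes and a basic
invariant of degree $2m$ does not. For $E_6$, the weights of the
$27$-dimensional module on $\h\cap\g_1$ are $2y_j$ once and $-y_j$
eight times, where $y_1+y_2+y_3=0$. Take the $y_j$ to be the three cube
roots of unity. For $D_4$, the line $\h\cap\g_N$ is spanned in standard
coordinates by $(1,-1,-1,\pm\sqrt{-3})$. There the quadratic invariant
vanishes and the Pfaffian does not.

So one generator $\xi$, suitably scaled, satisfies $\partial\xi=c^2$.
After subtracting multiples of $c^j\xi$ from the other odd generators,
we may assume that they are closed. The stated ring is now the
cohomology.
\end{proof}

\begin{thebibliography}{CLM}

\bibitem[CLM]{CLM} C. Calinescu, J. Lepowsky and A. Milas,
Vertex-algebraic structure of the principal subspaces of level one
modules for the untwisted affine Lie algebras of types $A,D,E$,
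{\em J. Algebra} {\bf 323} (2010).

\bibitem[CK]{CK} P. Cho and P. Kraus, Symplectic SUSY gauge theories
with antisymmetric matter, {\em Phys. Rev. D} {\bf 54} (1996).

\bibitem[CDG]{CDG} K. Costello, T. Dimofte and D. Gaiotto, Boundary
chiral algebras and holomorphic twists, {\em Comm. Math. Phys.}
{\bf 399} (2023).

\bibitem[FGT]{FGT} S. Fishel, I. Grojnowski and C. Teleman, The strong
Macdonald conjecture and Hodge theory on the loop Grassmannian,
{\em Ann. of Math.} {\bf 168} (2008).

\bibitem[GR]{GR} H. Grauert and O. Riemenschneider,
Verschwindungss\"atze f\"ur analytische Kohomologiegruppen auf
komplexen R\"aumen, {\em Invent. Math.} {\bf 11} (1970).

\bibitem[G]{G} R. Gustafson, A generalization of Selberg's beta
integral, {\em Bull. Amer. Math. Soc.} {\bf 22} (1990).

\bibitem[Ha]{Ha} P. Hanlon, Cyclic homology and the Macdonald
conjectures, {\em Invent. Math.} {\bf 86} (1986).

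\bibitem[Ho]{Ho} G. Hochschild, Cohomology of algebraic linear groups,
{\em Illinois J. Math.} {\bf 5} (1961).

\bibitem[HS]{HS} G. Hochschild and J.-P. Serre, Cohomology of Lie
algebras, {\em Ann. of Math.} {\bf 57} (1953).

\bibitem[J]{J} J. C. Jantzen, {\em Representations of Algebraic
Groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Ka]{Ka} S. Kato, An exotic Deligne--Langlands correspondence
for symplectic groups, {\em Duke Math. J.} {\bf 148} (2009).

\bibitem[Kh]{Kh} A. Z. Khan, Lie algebra cohomology and Seiberg--Witten
theory, arXiv:2611.29713.

\bibitem[Koo]{Koo} T. Koornwinder, Askey--Wilson polynomials for root
systems of type $BC$, {\em Contemp. Math.} {\bf 138} (1992).

\bibitem[Ko]{Ko} B. Kostant, Lie group representations on polynomial
rings, {\em Amer. J. Math.} {\bf 85} (1963).

\bibitem[KR]{KR} B. Kostant and S. Rallis, Orbits and representations
associated with symmetric spaces, {\em Amer. J. Math.} {\bf 93} (1971).

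\bibitem[LSS]{LSS} A. Linshaw, G. Schwarz and B. Song, Jet schemes and
invariant theory, {\em Ann. Inst. Fourier} {\bf 65} (2015).

\bibitem[OS]{OS} T. Okazaki and D. Smith, Boundary confining dualities
and Askey--Wilson type $q$-beta integrals, {\em J. High Energy Phys.}
(2023).

\bibitem[P]{P} D. Panyushev, Periodic automorphisms of Takiff algebras,
contractions, and $\theta$-groups, {\em Transform. Groups} {\bf 14}
(2009).

\bibitem[R]{R} E. Rains, Transformations of elliptic hypergeometric
integrals, {\em Ann. of Math.} {\bf 171} (2010).

\bibitem[S]{S} W. Slofstra, Twisted strong Macdonald theorems and
adjoint orbits, arXiv:1105.2971.

\bibitem[T]{T} C. Teleman, Lie algebra cohomology and the fusion rules,
{\em Comm. Math. Phys.} {\bf 173} (1995).

\end{thebibliography}

\end{document}
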